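\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\one}{\mathbf e}
\newcommand{\trans}{\mathsf T}

\title{Absorbing Markov chains and optimal explicit\\
SSP Runge--Kutta methods of order four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic behavior of the optimal strong stability
preserving (SSP) coefficient $C_{s,4}$ of explicit $s$-stage Runge--Kutta
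methods of order four, the highest order that such methods can have. We prove
that $C_{s,4}=s-c_*\sqrt s+o(\sqrt s)$, where $c_*\approx1.3623$ is the minimum
of an explicit function of two variables. Thus the effective SSP coefficient
tends to one, but the upper bound coming from linear problems is attained for
only finitely many $s$. The proof represents a method by an absorbing Markov
chain and turns all eight order conditions into moment identities. A
third-moment inequality, applied locally along the chain, gives the upper
bound. Its equality cases lead to asymptotically optimal methods.
\end{abstract}

\section{Introduction}
A strong stability preserving (SSP) Runge--Kutta (RK) method inherits every
convex bound satisfied by forward Euler, as long as its step is at most $C$
times the admissible Euler step. The largest such $C$ is the SSP coefficient;
see \cite{GKS} for the general theory. For an explicit method with $s$ stages,
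the effective coefficient $C/s$ is at most one. It measures how much of the
efficiency of forward Euler survives the increase in order.

These methods originate in the convex decompositions of Shu and Osher
\cite{SO}. Their coefficient is governed by Kraaijevanger's radius of absolute
monotonicity \cite{K91,FS}. An explicit method with a positive coefficient has
order at most four \cite{K91,RS}.

Let $C_{s,p}$ be the best coefficient of an explicit method with $s$ stages and
order $p$. Below order four, optimal families are known \cite{GS,SR,Ket}:
\begin{equation}\label{eq:known}
 C_{s,1}=s,\qquad C_{s,2}=s-1,\qquad C_{n^2,3}=n^2-n\quad(n\ge2).
\end{equation}
Each of them attains the bound for linear problems studied in \cite{K86}. At
order four, the known methods are individual ones, mostly found by numerical
search \cite{K91,SR,Ruuth,Ket}. The best-known is Ketcheson's ten-stage method
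\cite{Ket}, which attains the linear bound $C_{10,4}=6$. Hadjimichael et al.\
\cite{HMKV} obtained larger coefficients by weakening classical order to
effective order. To our knowledge, it has remained undecided whether
$C_{s,4}/s$ tends to one, and whether the linear bound is attained for
infinitely many $s$.

Probabilistic methods have recently entered this subject. Ait-Haddou \cite{AH}
treated the linear problem by matching Poisson moments. Weng, Yu, and Zhu
\cite{WYZ} represented an SSP tableau by an absorbing Markov chain, read the
chain order conditions as moments of the absorption time, and deduced the
optimal implicit coefficients of orders two and three from moment ratio bounds.
The same connection and bounds appear in Gottlieb et al.\ \cite{GGH}. The
branching order conditions play no part in those bounds.

We adopt the representation and the strategy of \cite{WYZ}, and prove that
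\begin{equation}\label{eq:main}
 C_{s,4}=s-c_*\sqrt s+o(\sqrt s),\qquad 1.28<c_*<1.3624,
\end{equation}
with $c_*$ given by \eqref{eq:cstar} below. The linear bound is
$s-\sqrt s+o(\sqrt s)$. Hence the first question has a positive answer and the
second a negative one.

Here the branching conditions determine the constant. They constrain where
along the chain the variance and the skewness of the absorption time are
produced. This leads to an extremal problem for weighted points in $[0,1]$,
which we solve. Its minimizer has three points. We realize each point by a
group of $O(\sqrt s)$ stages modeled on the ten-stage method, and fill the
remaining stages with forward Euler steps.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:chain} expresses the
order conditions through the Markov chain. Section~\ref{sec:moment} solves the
extremal problem, and Section~\ref{sec:optimal} proves \eqref{eq:main}.
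Section~\ref{sec:conclusion} contains closing remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Runge--Kutta methods and order conditions}
An explicit RK method for $u'=f(u)$ is given by a strictly lower triangular
matrix $A\in\mathbb R^{s\times s}$ and a vector $b\in\mathbb R^s$:
\[
 U_i=u_n+h\sum_{j<i}a_{ij}f(U_j),\qquad
 u_{n+1}=u_n+h\sum_{j=1}^s b_jf(U_j).
\]
Write $\one$ for a vector of ones and $c=A\one$. Products and powers of vectors
are taken componentwise. The method has order at least four if and only if it
satisfies the chain conditions
\begin{equation}\label{eq:chain}
 b^\trans A^{l-1}\one=\frac1{l!},\qquad l=1,2,3,4,
\end{equation}
and the branching conditions
\begin{equation}\label{eq:branch}
 b^\trans c^2=\frac13,\qquad b^\trans c^3=\frac14,\qquad
 b^\trans(c\cdot Ac)=\frac18,\qquad b^\trans Ac^2=\frac1{12};
\end{equation}
see \cite{Butcher}.

\subsection{SSP-RK methods}
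For $r>0$ put
\[
 K=\begin{pmatrix}A&0\\ b^\trans&0\end{pmatrix},\qquad P=rK(I+rK)^{-1},\qquad
 P_{i0}=1-\sum_{j\ge1}P_{ij}.
\]
With $U_{s+1}=u_{n+1}$, the method takes the Shu--Osher form
\begin{equation}\label{eq:so}
 U_i=P_{i0}u_n+\sum_{1\le j<i}P_{ij}\Bigl(U_j+\frac hrf(U_j)\Bigr),
 \qquad 1\le i\le s+1.
\end{equation}
The number $r$ is \emph{feasible} if all coefficients $P_{ij}$, $0\le j<i$, are
nonnegative. Conversely, any nonnegative coefficients with unit row sums and
any $r>0$ define through \eqref{eq:so} an explicit method for which $r$ is
feasible.

The radius of absolute monotonicity $R(A,b)$ is the supremum of the feasible
values, or zero if there are none. For an irreducible method it coincides with
the SSP coefficient \cite{K91,FS,GKS}. Accordingly, we define
\[
 C_{s,4}=\sup\{R(A,b):(A,b)\text{ is explicit, with $s$ stages and order at
 least four}\}.
\]

\subsection{Cumulants}
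We write $\kappa_l(X)$ for the $l$th cumulant of a random variable $X$. Thus
$\kappa_1$ is the mean, $\kappa_2$ and $\kappa_3$ are the second and third
central moments, and $\kappa_4$ is the fourth central moment minus
$3\kappa_2^2$. Cumulants add over independent summands. A Poisson variable of
mean $r$ has all cumulants equal to $r$, and its $l$th factorial moment is
$r^l$.

\section{The Markov chain of an explicit method}\label{sec:chain}

\subsection{Algebraic representation}
Let $r$ be feasible. Consider the Markov chain on $\{0,1,\dots,s+1\}$ that jumps
from $i$ to $j<i$ with probability $P_{ij}$ and is absorbed at $0$. This is the
uniformized chain of \cite{WYZ}, with an extra state for the output. Write
$\Prob_i,\E_i$ when it starts at $i$, and omit the subscript when $i=s+1$.

For $1\le j\le s$, let $I_j$ indicate that the chain jumps to $j$ at some time.
We then say that stage $j$ is \emph{visited}, and otherwise that it is
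\emph{skipped}. The starting state is not counted. Put $N=\sum_{j=1}^sI_j$.

\begin{proposition}\label{prop:visit}
Let $G=rA$ and $g=rb$. Then $G_{ij}=\Prob_i(I_j=1)$, $g_j=\Prob(I_j=1)$, and
\begin{equation}\label{eq:binom}
 (G^l\one)_i=\E_i\binom Nl,\qquad g^\trans G^{l-1}\one=\E\binom Nl,
 \qquad l\ge1.
\end{equation}
\end{proposition}
\begin{proof}
We have $rK=P+P^2+\cdots$, and no state is visited twice. This gives the first
two identities. By the Markov property,
$G_{ij_1}G_{j_1j_2}\cdots G_{j_{l-1}j_l}$ is the probability that the chain
started at $i$ visits all of $j_1>\dots>j_l$. Summation gives the first formula
in \eqref{eq:binom}, and the second follows in the same way.
\end{proof}

\subsection{Moment identities and order conditions}
For $1\le i\le s$, let $x_i$, $v_i$, and $m_i$ be the first three cumulants of
$N$ under $\Prob_i$. In particular, $x=G\one=rc$. Define also
\[
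 \Delta_i=v_i-x_i,\qquad \rho_i=\Cov(N,I_i),
\]
where the covariance is taken under $\Prob$.

\begin{proposition}\label{prop:order}
Let $r$ be feasible. The method has order at least four if and only if
\begin{gather}
 \kappa_l(N)=r,\qquad l=1,2,3,4,\label{eq:O1}\\
 \sum_ig_i\Delta_i=0,\qquad \sum_ig_ix_i\Delta_i=0,\qquad
 \sum_ig_i(m_i-x_i)=0,\label{eq:O2}\\
 \sum_i\rho_i\Delta_i=0.\label{eq:O3}
\end{gather}
\end{proposition}
\begin{proof}
By \eqref{eq:binom}, the chain conditions say that the first four factorial
moments of $N$ are $r,\dots,r^4$. This is equivalent to \eqref{eq:O1}, which we
now assume.

Expressing factorial moments through cumulants in \eqref{eq:binom} gives
\[
 2Gx=x^2+\Delta,\qquad 6G^2x=x^3+3x\cdot\Delta-3\Delta+m-x.
\]
Since $g^\trans Gx=r^3/6$ and $g^\trans G^2x=r^4/24$, it follows that
\begin{align*}
 g^\trans x^2&=r^3/3-g^\trans\Delta,\\
 g^\trans x^3&=r^4/4-3g^\trans(x\cdot\Delta)+3g^\trans\Delta-g^\trans(m-x),\\
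 2g^\trans(x\cdot Gx)&=g^\trans x^3+g^\trans(x\cdot\Delta),\\
 g^\trans Gx^2&=r^4/12-g^\trans G\Delta.
\end{align*}
Hence the first three conditions in \eqref{eq:branch} are together equivalent to
\eqref{eq:O2}, and the fourth is equivalent to $g^\trans G\Delta=0$.

Separating the visits above, at, and below $i$ gives
$\E[NI_i]=(g^\trans G)_i+g_i+g_ix_i$. Therefore
\[
 \rho^\trans\Delta=g^\trans G\Delta+(1-r)g^\trans\Delta+g^\trans(x\cdot\Delta).
\]
Under \eqref{eq:O2}, the right-hand side is $g^\trans G\Delta$.
\end{proof}

In particular, $s-r$ is the expected number of skipped stages. Maximizing $r$
means producing the prescribed fluctuations of $N$ with as little skipping as
possible.

\subsection{A ten-stage example}
\begin{example}\label{ex:ten}
Let $\mathcal E$ denote five forward Euler steps of size $h/6$. The method of
\cite{Ket} is
\[
 y'=\mathcal E(u_n),\qquad
 y''=\mathcal E\bigl(\tfrac35u_n+\tfrac25y'\bigr),\qquad
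 u_{n+1}=\tfrac1{25}u_n+\tfrac9{25}y'+\tfrac35y''.
\]
At $r=6$, the variable $N$ takes the values $0,5,10$ with probabilities
$\frac1{25},\frac{18}{25},\frac6{25}$. Its first four cumulants equal $6$.
Moreover, $g_i=\rho_i=3/5$ for all $i$, and
\[
 x=(0,1,2,3,4,2,3,4,5,6)^\trans,\qquad
 \Delta=m-x=(0,-1,-2,-3,-4,4,3,2,1,0)^\trans.
\]
Thus \eqref{eq:O2} and \eqref{eq:O3} hold.
\end{example}

\section{Third-moment bounds and an extremal problem}\label{sec:moment}

\subsection{The third-moment bound}
For $d>0$ and $w\ge0$, set
\[
 k(w,d)=wd-\frac{w^2}d.
\]

\begin{lemma}\label{lem:third}
If $X\ge0$ has mean $d>0$, variance $w$, and a finite third moment, then
$-\kappa_3(X)\le k(w,d)$.
\end{lemma}
\begin{proof}
The classical moment ratio bound $\E X\,\E X^3\ge(\E X^2)^2$ reads
$d(d^3+3dw+\kappa_3(X))\ge(d^2+w)^2$. Rearranging gives the claim.
\end{proof}

Equality holds when $X$ takes two values, one of which is zero. We shall apply
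the lemma to the rescaled number of stages skipped near a point $t\in[0,1]$ of
the time step. This motivates the following problem.

\begin{definition}\label{def:adm}
An \emph{atom} is a triple $(t,w,d)\in[0,1]\times(0,\infty)^2$, with location $t$
and weight $w$. A finite family of atoms, with $k_j=k(w_j,d_j)$, is
\emph{admissible} if
\begin{gather}
 \sum_jw_jt_j=\sum_jw_j(1-t_j)=\frac12,\qquad
 \sum_jw_jt_j(1-t_j)\le\frac16,\label{eq:A1}\\
 \sum_jk_jt_j\ge0,\qquad \sum_jk_j(1-t_j)\ge0.\label{eq:A2}
\end{gather}
Its \emph{cost} is $\sum_jd_j$.
\end{definition}

For an atom we write $\beta=w/d$ and $\gamma=d-\beta$. Then $k=w\gamma$ and
\[
 d=\delta(w,\gamma):=\tfrac12\bigl(\gamma+\sqrt{\gamma^2+4w}\bigr).
\]
For each $\theta\in[0,1]$, the arithmetic--geometric mean inequality gives
\begin{equation}\label{eq:tangent}
 d=\theta\gamma+(1-\theta)d+\theta\beta
 \ge\theta\gamma+2\sqrt{\theta(1-\theta)w}.
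\end{equation}

\subsection{Solution of the extremal problem}
Given $0<\xi<1$ and $\gamma\in\mathbb R$, put $\eta=1-\xi$ and consider the three
atoms determined by
\begin{equation}\label{eq:three}
\begin{aligned}
 t_1&=0,& t_2&=\frac{1+\xi}3,& t_3&=1,\\
 w_1&=\frac{\xi}{2(1+\xi)},\quad& w_2&=\frac3{2(1+\xi)(1+\eta)},\quad&
 w_3&=\frac{\eta}{2(1+\eta)},\\
 \gamma_1&=-\gamma/\xi,& \gamma_2&=\gamma,& \gamma_3&=-\gamma/\eta.
\end{aligned}
\end{equation}
Substitution shows that they satisfy \eqref{eq:A1} and \eqref{eq:A2} with
equality throughout. Define
\begin{equation}\label{eq:cstar}
 D(\xi,\gamma)=\sum_{j=1}^3\delta(w_j,\gamma_j),\qquad
 c_*=\inf_{0<\xi<1,\ \gamma\in\mathbb R}D(\xi,\gamma).
\end{equation}
At $(\xi,\gamma)=(19/20,1/8)$ the three terms are less than $0.43213$, $0.92071$,
and $0.00949$. Hence
\begin{equation}\label{eq:cupper}
 c_*<1.3624<\tfrac12(1+\sqrt3)<\sqrt2.
\end{equation}
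Numerical evaluation places the minimum near this point, with
$c_*\approx1.3623$. No proof uses this approximation.

\begin{theorem}\label{thm:extremal}
The infimum in \eqref{eq:cstar} is attained, and every admissible family has cost
at least $c_*$.
\end{theorem}
\begin{proof}
Fix $q\ge3$ and minimize the cost over admissible families with at most $q$
atoms. The infimum is at most $c_*$. It suffices to show that it is attained by a
family of the form \eqref{eq:three}.

\medskip\noindent\emph{Existence of a minimizer.}
We have $\sum w_j=1$ and $\sum k_j\ge0$, so
\[
 \sum_jw_j^2/d_j\le\sum_jw_jd_j\le\sum_jd_j.
\]
Along a minimizing sequence we may therefore assume that $t_j$, $w_j$, $d_j$, and
$w_j^2/d_j$ all converge. If the limit of $w_j$ is positive, so is that of $d_j$.
If it is zero, then $k_j$ has a nonpositive limit and we delete the atom. The
resulting family is an admissible minimizer.

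Choose a minimizer with the fewest atoms. Its locations are distinct. Indeed,
two atoms at one location can be merged by adding their $w$ and their $d$. This
preserves the cost and admissibility, because Cauchy--Schwarz gives
$k(w+w',d+d')\ge k(w,d)+k(w',d')$.

We may also assume that
\begin{equation}\label{eq:active}
 \sum_jw_jt_j(1-t_j)=\frac16.
\end{equation}
If the inequality is strict, we contract all locations toward $1/2$ by a common
factor until equality holds. This preserves the other constraints, since the new
$t_j$ and $1-t_j$ are fixed convex combinations of the old ones. By
\eqref{eq:A1} and \eqref{eq:active}, there are at least two atoms, and at least
one of them lies in $(0,1)$.

\medskip\noindent\emph{Optimality conditions.}
Keep the locations at $0$ and $1$ fixed and apply the Fritz John multiplier rule
\cite{MF} to the other variables. It provides a number $\nu\ge0$, an affine
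function $\ell$ with $\ell(0),\ell(1)\ge0$, and a convex polynomial $\mu$ of
degree at most two, not all zero, for which
\[
 \sum_j\bigl(\nu d_j-\ell(t_j)k_j-\mu(t_j)w_j\bigr)
\]
is stationary. Here $\ell(1)$ and $\ell(0)$ are the multipliers of the two
inequalities \eqref{eq:A2}. Differentiating in $d_j$, $w_j$, and $t_j$ gives
\begin{equation}\label{eq:kkt}
\begin{gathered}
 \ell(t_j)\beta_j(d_j+\beta_j)=\nu,\qquad
 \mu(t_j)=\ell(t_j)(2\beta_j-d_j),\\
 \mu'(t_j)=-\ell'\gamma_j\quad\text{if }0<t_j<1.
\end{gathered}
\end{equation}
If $\nu=0$, then $\ell$ has two zeros and vanishes identically. Then $\mu$ has a
double zero and another zero, so it vanishes too. This is excluded. We may
therefore take $\nu=1$, and then $\ell(t_j)>0$ for all $j$.

\medskip\noindent\emph{Only one atom lies in $(0,1)$.}
Suppose first that $\ell'\ne0$. Write $\mu=\mu_0+\mu_1\ell+\mu_2\ell^2$ with
constants $\mu_0,\mu_1$ and $\mu_2\ge0$. At an interior atom, with
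$z=\ell(t_j)>0$, the last two equations of \eqref{eq:kkt} give
\[
 \gamma_j=-\mu_1-2\mu_2z,\qquad z\beta_j=\mu_0-\mu_2z^2,\qquad
 d_j+\beta_j=\frac{2\mu_0}z-\mu_1-4\mu_2z.
\]
In particular, $\mu_0>0$. The first equation of \eqref{eq:kkt} becomes
\[
 (\mu_0-\mu_2z^2)\Bigl(\frac{2\mu_0}z-\mu_1-4\mu_2z\Bigr)=1,
\]
with both factors positive. For $z>0$, the first factor is nonincreasing and the
second is strictly decreasing. Hence $z$, and with it $t_j$, is unique.

Suppose next that $\ell$ is constant and that there are two interior atoms. Then
$\mu'$ has two zeros, so $\mu$ is constant. By \eqref{eq:kkt}, every $\beta_j$ is
the unique positive root of $\beta(3\beta-\mu/\ell)=1/\ell$. Thus all $q'\ge2$
atoms have the same $d_j$ and the same weight $1/q'$. Since $\sum k_j\ge0$, we get
$d_j\ge1/\sqrt{q'}$. The cost is then at least $\sqrt2$, contrary to
\eqref{eq:cupper}.

\medskip\noindent\emph{Identification of the minimizer.}
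Let $t$ be the interior location. By \eqref{eq:A1} and \eqref{eq:active}, the
weights at $0,t,1$ are
\[
 w_1=\frac12-\frac1{6t},\qquad w_2=\frac1{6t(1-t)},\qquad
 w_3=\frac12-\frac1{6(1-t)},
\]
where a zero weight means that the atom is absent.

If an atom is absent, we may assume by the symmetry $t\mapsto1-t$ that $t=2/3$,
$w_1=1/4$, and $w_2=3/4$. Then \eqref{eq:tangent} with $\theta=1/2$ and
\eqref{eq:A2} give
\[
 d_1+d_2\ge\tfrac12(1+\sqrt3)+2\bigl(k_1+\tfrac13k_2\bigr)
 \ge\tfrac12(1+\sqrt3),
\]
again contrary to \eqref{eq:cupper}.

So all three atoms are present. Then $\ell(0),\ell(1)>0$, and complementary
slackness makes both inequalities \eqref{eq:A2} equalities. That is,
$k_1=-(1-t)k_2$ and $k_3=-tk_2$. With $\xi=3t-1$ and $\gamma=\gamma_2$, this is
\eqref{eq:three}.
\end{proof}

\subsection{Properties of the minimizer}
The extremal problem ignores the value of $\kappa_4(N)$ and condition
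\eqref{eq:O3}. The first two inequalities below will allow us to meet both
conditions at no leading-order cost.

\begin{lemma}\label{lem:slack}
At a minimizer of \eqref{eq:cstar},
\begin{equation}\label{eq:slack}
 \sum_jk_jd_j>0,\qquad \sum_jw_j(\gamma_j^2-2w_j)<0.
\end{equation}
Moreover, $c_*>1.28$.
\end{lemma}
\begin{proof}
By symmetry, assume $\eta\le1/2$. Note that $w_2\ge2/3$ and $w_1,w_3\le1/4$. Put
\[
 \theta_j=\frac{d_j}{d_j+\beta_j}
 =\frac12\Bigl(1+\frac{\gamma_j}{\sqrt{\gamma_j^2+4w_j}}\Bigr).
\]
The equation $\partial D/\partial\gamma=0$ reads
\begin{equation}\label{eq:stat}
 \theta_2=\theta_1/\xi+\theta_3/\eta.
\end{equation}
If $\gamma\le0$, then $\theta_2\le1/2$ and $\theta_1,\theta_3\ge1/2$, which is
impossible. Hence $\gamma>0$, so $d_2>\sqrt{w_2}>1/2$ and $d_1,d_3<1/2$. This gives
\[
 \sum_jk_jd_j=k_2\bigl(d_2-(1-t_2)d_1-t_2d_3\bigr)>0.
\]

From \eqref{eq:three} we obtain
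\[
 \sum_jw_j\gamma_j^2=\frac{\gamma^2}{2\xi\eta},\qquad
 2\sum_jw_j^2\ge2w_2^2+(1-w_2)^2\ge1.
\]
It is therefore enough to exclude $\gamma^2\ge2\xi\eta$. In that case, since
$\beta_3\ge|\gamma_3|$ and $w_3\le\eta/2$,
\[
 \frac{\theta_3}\eta\le\frac{w_3}{\eta\beta_3^2}\le\frac{\eta w_3}{\gamma^2}
 \le\frac\eta{4\xi}.
\]
Also $\gamma_1^2\ge2\eta/\xi$ and $4w_1\le1$, so
\[
 \frac{\gamma_1^2}{\gamma_1^2+4w_1}\ge\frac{2\eta}{1+\eta}\ge\frac{4\eta}3
 \ge\Bigl(\frac{3\eta}2\Bigr)^2,\qquad
 \theta_1\le\frac12-\frac{3\eta}4.
\]
The right-hand side of \eqref{eq:stat} is then at most $1/2$, whereas
$\theta_2>1/2$. This proves \eqref{eq:slack}.

Finally, apply \eqref{eq:tangent} to the three atoms with
$\theta=\xi^2/2$, $1/2$, and $\eta^2/2$. The terms containing $\gamma$ cancel, and
\[
 c_*\ge\xi\sqrt{(2-\xi^2)w_1}+\sqrt{w_2}+\eta\sqrt{(2-\eta^2)w_3}.
\]
For $\eta\le1/2$ we have $(2-\xi^2)w_1\ge1/4$ and $(2-\eta^2)w_3\ge9\eta/16$.
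Therefore
\[
 c_*\ge\sqrt{\tfrac23}+\tfrac12(1-\eta)+\tfrac34\eta^{3/2}
 \ge\sqrt{\tfrac23}+\tfrac12-\tfrac8{243}>1.28.\qedhere
\]
\end{proof}

\section{Optimal radius of absolute monotonicity}\label{sec:optimal}

\begin{theorem}\label{thm:main}
With $c_*$ defined by \eqref{eq:cstar},
\[
 \lim_{s\to\infty}\frac{s-C_{s,4}}{\sqrt s}=c_*.
\]
In particular, $C_{s,4}/s\to1$.
\end{theorem}

The two halves of the proof are Propositions~\ref{prop:upper}
and~\ref{prop:lower}.

\subsection{The upper bound}
\begin{proposition}\label{prop:upper}
Consider a sequence of explicit fourth-order methods with $s\to\infty$ stages and
feasible parameters $r$. If $(s-r)/\sqrt s$ has a finite limit $L$, then
$L\ge c_*$.
\end{proposition}
\begin{proof}
Below, $M$ denotes constants that depend only on the sequence. Put
\[
 Y_i=s^{-1/2}\sum_{1\le j<i}(1-I_j),\qquad 1\le i\le s+1.
\]
Then $0=Y_1\le\dots\le Y_{s+1}=(s-N)/\sqrt s$. By \eqref{eq:O1},
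\begin{equation}\label{eq:end}
 \E Y_{s+1}\to L,\qquad \kappa_2(Y_{s+1})\to1,\qquad
 \kappa_3(Y_{s+1})\to0,\qquad \E Y_{s+1}^4\le M.
\end{equation}

\medskip\noindent\emph{Removing the conditioning.}
If $g_i>0$, the law of $\sqrt s\,Y_i$ given $I_i=1$ is the law of $i-1-N$ under
$\Prob_i$. We claim that for all $i\le s$,
\begin{equation}\label{eq:uncond}
 \Bigl|\frac{g_iv_i}s-\kappa_2(Y_i)\Bigr|
 +\Bigl|\frac{g_im_i}{s^{3/2}}+\kappa_3(Y_i)\Bigr|\le M(1-g_i)^{1/4}.
\end{equation}
Suppose $g_i\ge1/2$. H\"older's inequality gives
$\E[Y_i^l(1-I_i)]\le M(1-g_i)^{1/4}$ for $0\le l\le3$. So conditioning changes
the first three moments by at most $M(1-g_i)^{1/4}$, and \eqref{eq:uncond}
follows. If $g_i<1/2$, it suffices to note that the left-hand side is bounded.
Indeed, $g_iv_i/s\le\E Y_i^2$ and $g_i|m_i|/s^{3/2}\le6\E Y_i^3$.

We also have, for $g_i>0$,
\begin{equation}\label{eq:position}
 g_i|i-1-x_i|\,v_i
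 \le s^{3/2}g_i\,\E[Y_i\mid I_i=1]\,\E[Y_i^2\mid I_i=1]
 \le s^{3/2}\E Y_i^3\le Ms^{3/2}.
\end{equation}

Since $\sum_i(1-g_i)=s-r=O(\sqrt s)$, Jensen's inequality shows that the average
over $i$ of the right-hand side of \eqref{eq:uncond} tends to zero. By
\eqref{eq:O2} and the conditions $b^\trans c=1/2$, $b^\trans c^2=1/3$,
\[
 \sum_ig_iv_i=\frac{r^2}2,\qquad \sum_ig_ix_iv_i=\frac{r^3}3,\qquad
 \sum_ig_im_i=\frac{r^2}2.
\]
Divide these by $s^2$, $s^3$, and $s^{5/2}$, respectively. Using
\eqref{eq:uncond} and \eqref{eq:position}, we find
\begin{equation}\label{eq:averages}
 \frac1s\sum_{i=1}^s\kappa_2(Y_i)\to\frac12,\qquad
 \frac1s\sum_{i=1}^s\frac is\,\kappa_2(Y_i)\to\frac13,\qquad
 \frac1s\sum_{i=1}^s\kappa_3(Y_i)\to0.
\end{equation}

\medskip\noindent\emph{Independent increments.}
Fix an integer $q$ and put $t_j=j/q$. For $1\le j<q$ and large $s$, the interval
$[st_j,st_j+s^{3/4}]$ contains a stage $i_j$ with $1-g_{i_j}\le Ms^{-1/4}$. Set
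$i_0=1$ and $i_q=s+1$.

With probability tending to one, all of $i_1,\dots,i_{q-1}$ are visited. Given
this event, the increments $Y_{i_j}-Y_{i_{j-1}}$ are independent, by the strong
Markov property. They are nonnegative and bounded in $L^4$. Along a subsequence
they therefore converge in law, together with all mixed moments of degree at most
three, to independent variables $X_1,\dots,X_q\ge0$. Let
\[
 d_j=\E X_j,\qquad w_j=\kappa_2(X_j),\qquad \tilde k_j=-\kappa_3(X_j).
\]
By \eqref{eq:end}, $\sum d_j=L$, $\sum w_j=1$, and $\sum\tilde k_j=0$.

For $l\le3$, the sequence $i\mapsto\E Y_i^l$ is nondecreasing and bounded. Hence
$\kappa_2(Y_i)$ and $\kappa_3(Y_i)$ have total variation at most $M$ as functions
of $i$. Replacing $Y_i$ by $Y_{i_j}$ for $i_j\le i<i_{j+1}$ thus changes each
average in \eqref{eq:averages} by at most $M/q+o(1)$. In the limit,
\[
 \sum_jw_j(1-t_j)=\frac12+O(q^{-1}),\qquad
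 \frac12\sum_jw_j(1-t_j^2)=\frac13+O(q^{-1}),\qquad
 \sum_j\tilde k_j(1-t_j)=O(q^{-1}),
\]
with constants independent of $q$.

Discard the indices with $w_j=0$, for which $\tilde k_j=0$. For the others,
Lemma~\ref{lem:third} gives $\tilde k_j\le k(w_j,d_j)$. The atoms $(t_j,w_j,d_j)$
therefore have total weight one and cost at most $L$. They satisfy \eqref{eq:A1}
and \eqref{eq:A2} up to errors $O(q^{-1})$.

\medskip\noindent\emph{Restoring admissibility.}
Let $\epsilon=q^{-1/2}$ be small. Add one atom at $0$ and one at $1$, each with
$d=2\sqrt\epsilon$. Choose their weights $\epsilon+O(\epsilon^2)$, with sum
$2\epsilon$, so that $\sum w_jt_j=\sum w_j(1-t_j)$ for the enlarged family.

Each new atom has $k=(\frac32+o(1))\epsilon^{3/2}$. This dominates the errors
$O(\epsilon^2)$, so \eqref{eq:A2} holds. The total weight is now $W=1+2\epsilon$,
while
\[
 \sum_jw_jt_j(1-t_j)=\tfrac16+O(\epsilon^2)\le W/6.
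\]
Divide all $w_j$ by $W$ and all $d_j$ by $\sqrt W$. This divides all $k_j$ by
$W^{3/2}$ and gives an admissible family. By Theorem~\ref{thm:extremal},
$c_*\le L+4\sqrt\epsilon$. Now let $q\to\infty$.
\end{proof}

\subsection{Asymptotically optimal methods}
\begin{proposition}\label{prop:lower}
Let $\epsilon>0$. For every sufficiently large $s$ there is an explicit $s$-stage
method of order four with a feasible parameter
$r\ge s-(c_*+16\epsilon)\sqrt s$.
\end{proposition}
\begin{proof}
We construct a seven-parameter family of methods whose scaled order conditions
converge to a system with a nondegenerate solution.

\medskip\noindent\emph{The limiting system.}
Fix a minimizer \eqref{eq:three} and mark its values by a star. Keep the locations
$t_j=t_j^*$ and the number $k_2=k_2^*$ fixed. The parameters are
\[
 \mathbf p=(w_1,w_2,w_3,k_1,k_3,\sigma,\omega).
\]
The quantities $\gamma_j=k_j/w_j$, $d_j=\delta(w_j,\gamma_j)$, and
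$\beta_j=w_j/d_j$ depend smoothly on $\mathbf p$ while all $w_j>0$. Define
$F=(F_1,\dots,F_7)$ by
\begin{gather*}
 F_1=\sum_jw_j-1,\qquad F_2=\sum_jw_j(1-t_j)-\frac12,\qquad
 F_3=\frac12\sum_jw_j(1-t_j^2)-\frac13,\\
 F_4=\sum_jk_j,\qquad F_5=\sum_jk_j(1-t_j),\\
 F_6=\sigma(1-\sigma)\sum_jw_jd_j(d_j+\beta_j)
     +\sum_jw_j\Bigl(\sum_{l<j}w_l-t_j\Bigr),\\
 F_7=\omega+\sum_jw_j(\gamma_j^2-2w_j).
\end{gather*}

At the starred values, $F_1,\dots,F_5$ vanish, and the second sum in $F_6$ equals
$-\frac12\sum w_j^2$. Thus $F_6<0$ at $\sigma=0$. At $\sigma=1/2$, the identity
$w_j=d_j\beta_j$ gives $F_6=\frac14\sum k_jd_j$, which is positive by
\eqref{eq:slack}. So $F_6$ vanishes at some $\sigma^*\in(0,1/2)$. Again by
\eqref{eq:slack}, $F_7$ vanishes at some $\omega^*>0$. This defines a zero
$\mathbf p^*$ of $F$.

The Jacobian $J=F'(\mathbf p^*)$ is block triangular. Its diagonal blocks are
\[
 \frac{\partial(F_1,F_2,F_3)}{\partial(w_1,w_2,w_3)},\qquad
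 \frac{\partial(F_4,F_5)}{\partial(k_1,k_3)},\qquad
 \frac{\partial F_6}{\partial\sigma},\qquad
 \frac{\partial F_7}{\partial\omega}.
\]
They are invertible because the $t_j$ are distinct and $\sigma^*\ne1/2$. Choose a
closed ball $\mathcal B$ about $\mathbf p^*$, of radius $\varrho>0$, on which
$w_j>0$, $0<\sigma<1$, $\omega>0$, and
\begin{equation}\label{eq:ball}
 |d_j-d_j^*|+|\beta_j-\beta_j^*|\le\epsilon,\qquad
 |\mathbf p-\mathbf p^*-J^{-1}F(\mathbf p)|\le\varrho/2.
\end{equation}

\medskip\noindent\emph{The modules.}
For $\mathbf p\in\mathcal B$ and $j=1,2,3$, put
\[
 \Lambda_j=\bigl\lceil(d_j^*+\beta_j^*+\epsilon)\sqrt s\,\bigr\rceil,\quad
 \lambda_j=(d_j+\beta_j)\sqrt s,\quad
 \pi_j=\frac{\beta_j}{d_j+\beta_j},\quad
 \alpha_j=\pi_j+(1-\pi_j)\sigma.
\]
Then $\lambda_j\le\Lambda_j$ and $0<\pi_j<\alpha_j<1$. Let $\mathcal E_j$ consist
of $\Lambda_j$ forward Euler steps of size $(\lambda_j/\Lambda_j)h/r$. Each of
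these is a convex combination of the identity and an Euler step of size $h/r$.
Following the pattern of Example~\ref{ex:ten}, \emph{module} $j$ maps an input $y$
to $y^+$ by
\begin{equation}\label{eq:module}
 y'=\mathcal E_j(y),\qquad
 y''=\mathcal E_j\bigl((1-\alpha_j)y+\alpha_jy'\bigr),\qquad
 y^+=\Bigl(1-\frac{\pi_j}{\alpha_j}\Bigr)y'+\frac{\pi_j}{\alpha_j}\,y''.
\end{equation}
It has $2\Lambda_j$ stages. Those that compute $y'$ form its lower half, and the
others form its upper half.

The chain runs through \eqref{eq:module} backwards. It enters the upper half with
probability $\pi_j/\alpha_j$, and in that case it also enters the lower half with
probability $\alpha_j$. Otherwise it enters the lower half only. In a half that is
entered, each stage is visited independently with probability
$\lambda_j/\Lambda_j$.

Let $Q_j$ count the visits in the module and $Q_j'$ those in its upper half. Let
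$B_j$ indicate that both halves are entered and $B_j'$ that the upper half is
entered. Then $\E B_j=\pi_j$, and
\[
 Q_j=\lambda_j(1+B_j)+O(s^{1/4}),\qquad Q_j'=\lambda_jB_j'+O(s^{1/4})
\]
in $L^4$, where the errors have mean zero. The cumulants of a Bernoulli variable
give
\begin{equation}\label{eq:cum}
\begin{gathered}
 \E Q_j=2\lambda_j-d_j\sqrt s,\qquad
 \frac{\kappa_2(Q_j)}s\to w_j,\qquad
 \frac{\kappa_3(Q_j)}{s^{3/2}}\to k_j,\\
 \frac{\kappa_4(Q_j)}{s^2}\to w_j(\gamma_j^2-2w_j),\qquad
 \frac{\Cov(Q_j,Q_j')}s\to(d_j+\beta_j)^2\pi_j\Bigl(1-\frac{\pi_j}{\alpha_j}\Bigr).
\end{gathered}
\end{equation}
All limits and error terms in this proof are uniform on $\mathcal B$.

\medskip\noindent\emph{The method.}
Starting from $u_n$, apply the following maps in succession. Module~1 occupies the
first $2\Lambda_1$ stages, module~2 starts at stage $\lfloor t_2s\rfloor$, and
module~3 occupies the last $2\Lambda_3$ stages. Every other stage is a
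\emph{plain} Euler step of size $h/r$. If $y$ is the result, set
\begin{equation}\label{eq:mix}
 u_{n+1}=\omega s^{-2}u_n+(1-\omega s^{-2})y.
\end{equation}
For large $s$ this is a method of the form \eqref{eq:so} with nonnegative
coefficients. Its chain does not depend on $r$, so we may define $r=\E N$. By
\eqref{eq:ball} and \eqref{eq:cum},
\begin{equation}\label{eq:deficit}
 s-r=\sum_j\bigl(2(\Lambda_j-\lambda_j)+d_j\sqrt s\bigr)+O(s^{-1})
 \le(c_*+15\epsilon)\sqrt s+O(1).
\end{equation}
By Proposition~\ref{prop:order}, the method has order four if the vector
\begin{multline*}
 F^{(s)}(\mathbf p)=\Bigl(\frac{\kappa_2(N)-r}s,\
 \frac{\sum g_i\Delta_i}{s^2},\ \frac{\sum g_ix_i\Delta_i}{s^3},\
 \frac{\kappa_3(N)-r}{s^{3/2}},\\
 \frac{\sum g_i(m_i-x_i)}{s^{5/2}},\ \frac{\sum\rho_i\Delta_i}{s^2},\
 \frac{\kappa_4(N)-r}{s^2}\Bigr)
\end{multline*}
vanishes. This vector is continuous in $\mathbf p$. We show that
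$F^{(s)}\to F$.

\medskip\noindent\emph{Convergence of the order conditions.}
Without the final combination \eqref{eq:mix}, $N$ is a constant plus the
independent variables $Q_1,Q_2,Q_3$. The combination replaces $N$ by zero with
probability $\omega s^{-2}$. This changes the second, third, and fourth central
moments by $O(1)$, $O(s)$, and $\omega s^2+o(s^2)$, respectively. Together with
\eqref{eq:cum} and $r/s\to1$, this proves the convergence of components $1$, $4$,
and $7$.

The quantities $x_i,v_i,m_i$ are unaffected by \eqref{eq:mix}. For every stage,
\[
 x_i=i+O(\sqrt s),\qquad v_i=O(s),\qquad m_i=O(s^{3/2}).
\]
For a plain stage we have $g_i=1-\omega s^{-2}$ and
\[
 \frac{v_i}s=\sum_{j:\,t_j<i/s}w_j+o(1),\qquad
 \frac{m_i}{s^{3/2}}=\sum_{j:\,t_j<i/s}k_j+o(1).
\]
Only $O(\sqrt s)$ stages are not plain. Components $2$, $3$, and $5$ are therefore
Riemann sums up to $o(1)$, and they converge to $F_2$, $F_3$, and $F_5$.

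For component $6$, note that \eqref{eq:mix} changes each $\rho_i$ by $O(s^{-1})$.
Its effect on $\sum\rho_i\Delta_i$ is $O(s)$, so we may ignore it. Then $\rho_i=0$
at the plain stages. In module $j$ we have $\rho_i=\Cov(Q_j,I_i)=O(\sqrt s)$.
These numbers sum to $\kappa_2(Q_j)$ over the module and to $\Cov(Q_j,Q_j')$ over
its upper half. For a stage $i$ of module $j$,
\[
 \frac{\Delta_i}s=\sum_{l<j}w_l-t_j+o(1)+
 \begin{cases}
 (d_j+\beta_j)^2\alpha_j(1-\alpha_j)&\text{in the upper half},\\
 0&\text{in the lower half}.
 \end{cases}
\]
The extra term is the scaled variance caused by entering or skipping the lower
half. The errors $o(1)$ are negligible because $\sum|\rho_i|=O(s)$. Finally,
\[
 (d_j+\beta_j)^4\pi_j(\alpha_j-\pi_j)(1-\alpha_j)
 =\sigma(1-\sigma)w_jd_j(d_j+\beta_j).
\]
With \eqref{eq:cum}, this shows that component $6$ converges to $F_6$.

\medskip\noindent\emph{Exact solution of the order conditions.}
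For large $s$ we have $|J^{-1}(F^{(s)}-F)|\le\varrho/2$ on $\mathcal B$. By
\eqref{eq:ball}, the continuous map
$\mathbf p\mapsto\mathbf p-J^{-1}F^{(s)}(\mathbf p)$ sends $\mathcal B$ into
itself. Brouwer's fixed point theorem gives a zero of $F^{(s)}$ in $\mathcal B$.
The corresponding method has order four, and \eqref{eq:deficit} gives the stated
bound on $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:lower} gives
$\limsup(s-C_{s,4})/\sqrt s\le c_*$. Every feasible parameter of a fourth-order
method satisfies $r=\E N\le s$. For each large $s$, choose such a method with a
feasible $r\ge C_{s,4}-1$. The ratios $(s-r)/\sqrt s$ are bounded, and by
Proposition~\ref{prop:upper} all their limit points are at least $c_*$.
\end{proof}

\begin{remark}
The constructed methods need only three stored solution vectors: two for
\eqref{eq:module} and one for $u_n$. The two halves of a module serve to satisfy
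\eqref{eq:O3}. A module with a single optional run of Euler steps corresponds to
$\sigma=0$, where $F_6<0$.
\end{remark}

\subsection{Comparison with linear problems}
Let $R^{\rm lin}_{s,4}$ be the optimal threshold factor for linear problems
\cite{K86}. It is the supremum of those $r$ for which some polynomial
$\psi(z)=e^z+O(z^5)$ of degree at most $s$ has nonnegative coefficients in powers
of $1+z/r$. Equivalently, as in \cite{AH}, some variable $N$ with values in
$\{0,\dots,s\}$ satisfies \eqref{eq:O1}.

\begin{corollary}
As $s\to\infty$,
\[
 R^{\rm lin}_{s,4}-C_{s,4}=(c_*-1)\sqrt s+o(\sqrt s).
\]
In particular, $C_{s,4}=R^{\rm lin}_{s,4}$ holds for only finitely many $s$.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:third}, applied to $s-N$ with $d=s-r$ and $w=r$, gives
$r\le rd-r^2/d$. Hence $d^2\ge d+r=s$, which is the known bound
$R^{\rm lin}_{s,4}\le s-\sqrt s$.

For the converse, repeat the proof of Proposition~\ref{prop:lower} with one
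module and $\sigma=1/2$. Use the parameters $(w,k,\omega)$ and keep only components
$1$, $4$, and $7$. The limiting system has the nondegenerate zero $(1,0,2)$, at
which $d=1$. Thus $R^{\rm lin}_{s,4}=s-\sqrt s+o(\sqrt s)$. Now apply
Theorem~\ref{thm:main} and Lemma~\ref{lem:slack}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
The Markov chain of an explicit SSP method carries all conditions of order four,
including the branching ones, as identities for conditional moments of the number
of visited stages. A local third-moment bound and a matching construction gave
$C_{s,4}=s-c_*\sqrt s+o(\sqrt s)$. Together with \eqref{eq:known} and the order
barrier, this shows that the optimal effective coefficient tends to one at every
order available to explicit SSP Runge--Kutta methods. Four is the only such order
at which nonlinear accuracy costs a positive multiple of $\sqrt s$ more than
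linear accuracy along the families considered here.

The result is asymptotic. It does not determine $C_{s,4}$ for a given $s$, and we
have not estimated how large $s$ must be in Proposition~\ref{prop:lower}. It
would be useful to solve the seven equations $F^{(s)}=0$ numerically for moderate
$s$, and to decide whether the remainder in \eqref{eq:main} is bounded.

\end{document}
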